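\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide}
\usepackage{amsthm,mathtools,amssymb}
\usepackage{enumitem}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{corollary}[theo]{Corollary}
\newtheorem*{theo*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theo]{Definition}
\newtheorem{remark}[theo]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\HP}{HP}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title[Lower bounds for the additive group of a skew brace]
{Skew braces of prime power order: lower bounds for\\ the additive group in terms of the multiplicative group}
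\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every group $G$ is the multiplicative group of a skew brace whose additive group is again $G$. We ask how much closer to abelian the additive group can be chosen when $G$ is a finite $p$-group. For every prime $p$ and every $\delta$ we construct a finite $p$-group such that \emph{all} skew braces with this multiplicative group have an additive group of derived length greater than $\delta$. Thus there are Galois extensions of $p$-power degree with no Hopf--Galois structure whose type has derived length at most $\delta$. For the nilpotency class we obtain, when $p$ is large enough, a lower bound which is optimal up to an absolute constant factor.

We also show that allowing a larger brace is of little help. For every $p$ and all large $n$ there is a group of order $p^n$ such that every module brace over a principal ideal domain whose multiplicative group contains it needs more than $2^{n^{1/5}}$ additive generators. All these groups are central extensions of adjoint groups of nilpotent rings, defined by Toeplitz determinants over $\Z/p^e\Z$.
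\end{abstract}

\maketitle

\section{Introduction}

A \emph{skew brace} is a set $N$ with two group structures, the \emph{additive group} $(N,+)$ and the \emph{multiplicative group} $(N,\circ)$, such that
\[
x\circ(y+z)=(x\circ y)-x+(x\circ z)
\]
for all $x,y,z\in N$. If $(N,+)$ is abelian, $N$ is a \emph{brace}. Braces are due to Rump \cite{Rum07}, and the basic examples are the radical rings with their adjoint operation. The general notion is due to Guarnieri and Vendramin \cite{GV17}.

Two groups $A$ and $G$ are the additive and the multiplicative group of some skew brace exactly when $G$ is isomorphic to a regular subgroup of the holomorph $\Hol(A)$ \cite[Theorem~4.2]{GV17}. This relation matters in two other settings. The multiplicative groups of finite braces are the permutation groups of the finite involutive non-degenerate solutions of the Yang--Baxter equation, and are called \emph{IYB groups} \cite{CJR10,Bac16}. Moreover, a Galois extension with group $G$ has a Hopf--Galois structure of type $A$ if and only if $A$ and $G$ are related in this way \cite{GP87,Byo96,SV18}.

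One would therefore like to know what each of the two groups says about the other. For braces of order a power of $p$ and additive rank less than $p-1$, the two groups have equally many elements of each order \cite{FCC12,Bac16}. Del Corso \cite{DC23} extended this to module braces over a principal ideal domain $D$ in which $p$ is prime, with the rank measured over $D$. The multiplicative group of a finite brace is solvable \cite{ESS99}, and many solvable groups are IYB groups, among them all those whose Sylow subgroups have class at most two \cite{MBJ26}. However, Bachiller \cite{Bac16} found, for large $p$, a group of order $p^{10}$ which is not an IYB group. His proof combines the result on small rank with Burde's computations \cite{Bur96} on nilpotent Lie algebras without affine structures, the first of which was discovered by Benoist \cite{Ben95}. Gong \cite{Gon26} has recently used congruence groups to give solvable non-IYB groups all of whose Sylow subgroups are IYB groups.

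These examples exclude an abelian additive group, and they leave two questions open. The first is whether the additive group can always be chosen \emph{nearly} abelian, say metabelian, or of bounded class. The second is whether a $p$-group can always be embedded in the multiplicative group of a brace which is not much larger. Some embedding always exists \cite{CJR10}. We are not aware of any earlier result excluding metabelian additive groups for a $p$-group, or excluding braces of order $|G|^{C}$ for an absolute constant $C$. Li, Nasybullov and Gong \cite{LNG26} construct an infinite skew brace with nilpotent multiplicative group and non-solvable additive group. That is a statement about one skew brace, whereas we need to control all skew braces with a given multiplicative group.

In this paper we answer both questions in the negative.

\medskip
The paper is organized as follows.

In Section~\ref{sec:tools} we attach some group actions to a skew brace by means of its gamma function. We also show that an element which is a commutator in many independent ways acts unipotently, with small index, on every module with few generators.

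In Section~\ref{sec:groups} we construct a family of finite $p$-groups. Each has a central element of large order whose $k$-th power is a product of eight powers of such commutators, the exponents being Laurent polynomials in $(1+p^4)^k$.

Section~\ref{sec:results} contains Theorems~\ref{teo:derived}, \ref{teo:class} and~\ref{teo:rank} and their corollaries. In short, they say the following.

\begin{theo*}
Let $p$ be a prime.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item For every $\delta\ge1$ there is a finite $p$-group $G$ such that the additive group of every skew brace with multiplicative group $G$ has derived length greater than $\delta$.
\item For $1\le c<p$ there is a finite $p$-group $G$ of class at most $520c+134$ such that the additive group of every skew brace with multiplicative group $G$ has class greater than $c$.
\item For every $n\ge n_0$, where $n_0$ is an absolute constant, there is a group of order $p^n$ which does not embed in the multiplicative group of any brace whose additive group is generated by at most $2^{n^{1/5}}$ elements. The same holds for module braces over any principal ideal domain.
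\end{enumerate}
\end{theo*}

Parts (2) and (3) are proved in Section~\ref{sec:linear}, and part (1) in Section~\ref{sec:solvable}. The same idea underlies all three. If the additive group were too close to abelian, or too small, the action of the $k$-th power of the central element would be both a polynomial in $k$ and a Laurent polynomial in $(1+p^4)^k$. Up to bounded torsion, this forces it to be trivial.

\medskip
Several ingredients come from elsewhere. Ruling out braces by ruling out small representations is the strategy of Rump \cite{Rum14} and Bachiller \cite{Bac16}. Our central extension is a finite version of the determinant extension of a loop group \cite{PS86}. The determinant of a commutator of Toeplitz operators goes back to Helton and Howe \cite{HH73}, and its link with $K_2$ to Brown \cite{Bro75}. The word of length eight is built from the usual expression for the symbols of Dennis and Stein \cite{DS73}. The prototype of a central extension which representations fail to detect is Deligne's \cite{Del78}.

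\section{Skew braces and multiple commutators}
\label{sec:tools}

Throughout, $p$ is a prime and $v_p$ is the $p$-adic valuation. If $g$ is an element of $p$-power order in a group, then $g^t$ is defined for all $t\in\Z_p$.

\subsection{Gamma functions and module braces}

Let $N$ be a skew brace, and denote by $0$ the common identity of its two groups. The \emph{gamma function} of $N$ is given by $\gamma_x(y)=-x+x\circ y$. It is a homomorphism $\gamma\colon(N,\circ)\to\Aut(N,+)$, and
\begin{equation}
\label{eq:gamma}
x\circ y=x+\gamma_x(y).
\end{equation}
Following \cite{DC23}, a brace $N$ is a \emph{$D$-brace}, for a ring $D$, if $(N,+)$ is a $D$-module and all the maps $\gamma_x$ are $D$-linear. The $\Z$-braces are just the braces.

We write $\Z[N]$ for the integral group ring of $(N,+)$, with basis $\{[x]\}_{x\in N}$, and $I$ for its augmentation ideal. The $k$-th \emph{dimension subgroup} of $(N,+)$ is the set of all $x$ with $[x]-[0]\in I^k$.

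\begin{lemma}
\label{lemma:actions}
Let $N$ be a skew brace and let $G$ be a subgroup of $(N,\circ)$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Let $\Gamma=(N,+)\rtimes G$, where $G$ acts through $\gamma$. The maps $\sigma(g)=(0,g)$ and $\tau(g)=(g,g)$ are homomorphisms $G\to\Gamma$. They coincide modulo $N$, and $\sigma(g)=\tau(g)$ only for $g=0$.
\item If $N$ is a $D$-brace, with $D$ commutative, then $G$ acts faithfully and $D$-linearly on $N\oplus D$.
\item Suppose that $(N,+)$ is generated by $n$ elements, and let $c\ge1$. Then $G$ acts on the abelian group $\Z[N]/I^{c+1}$, which is generated by $(n+1)^c$ elements. The kernel of this action lies in the $(c+1)$-th dimension subgroup of $(N,+)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{eq:gamma}, $(g,g)(h,h)=(g+\gamma_g(h),g\circ h)=(g\circ h,g\circ h)$. The rest is clear.

(ii) Put $g\cdot(x,\lambda)=(\gamma_g(x)+\lambda g,\lambda)$. This is an action by \eqref{eq:gamma}, and $g\cdot(0,1)=(g,1)$.

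(iii) Put $g\cdot[x]=[g\circ x]=[g][\gamma_g(x)]$. This operator is the composition of a ring automorphism preserving $I$ and a left multiplication, so it preserves $I^{c+1}$. If $g$ acts trivially on the quotient, then $[g]-[0]\in I^{c+1}$. Finally, $I/I^2$ is the abelianization of $(N,+)$, and $I^j/I^{j+1}$ is a quotient of its $j$-th tensor power. Hence $1+n+\dots+n^c\le(n+1)^c$ generators suffice.
\end{proof}

\subsection{Multiple commutators}

\begin{definition}
An element $g$ of a group $G$ is a \emph{$q$-fold commutator} if there are elements $a_1,b_1,\dots,a_q,b_q\in G$, all commuting with $g$, such that $a_kb_k=gb_ka_k$ for each $k$, and $a_k,b_k$ commute with $a_l,b_l$ whenever $k\ne l$.
\end{definition}

The next lemma adapts the familiar argument by which representations of Heisenberg groups are shown to be large.

\begin{lemma}
\label{lemma:unipotent}
Let $D$ be a principal ideal domain, let $V$ be a $D$-module generated by $r$ elements, and let $\rho\colon G\to\Aut_D(V)$ be a homomorphism. If $g\in G$ is a $q$-fold commutator and $\binom qd>r^2$, then $(\rho(g)-1)^d=0$.
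\end{lemma}

\begin{proof}
We omit $\rho$ from the notation. Define $D$-linear maps $\partial_k$ on $\End_D(V)$ by $\partial_k(X)=a_kXa_k^{-1}-X$. For $J\subseteq\{1,\dots,q\}$ put $b_J=\prod_{k\in J}b_k$ and $\partial_J=\prod_{k\in J}\partial_k$. For every $j\ge0$,
\[
\partial_k\big((g-1)^jb_J\big)=
\begin{cases}(g-1)^{j+1}b_J&\text{if }k\in J,\\ 0&\text{otherwise.}\end{cases}
\]
So, if $J$ and $J'$ both have $d$ elements, $\partial_J(b_{J'})$ equals $(g-1)^db_J$ for $J'=J$ and vanishes otherwise.

Let $W$ be the $D$-submodule of $\End_D(V)$ generated by the $b_J$ with $|J|=d$. The map $X\mapsto(\partial_J(X)b_J^{-1})_{|J|=d}$ sends $W$ onto the direct sum of $\binom qd$ copies of the cyclic module $D(g-1)^d$. If $(g-1)^d\neq0$, it follows that $W$ needs at least $\binom qd$ generators. But $W$ embeds in $V^r$, which is generated by $r^2$ elements. Since $D$ is a principal ideal domain, $W$ is generated by $r^2$ elements too, a contradiction.
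\end{proof}

\section{A family of $p$-groups}
\label{sec:groups}

Put $\eta=1+p^4$. For every prime $p$, including $p=2$, we have
\begin{equation}
\label{eq:lte}
v_p(\eta^j-1)=4+v_p(j)\qquad\text{for }j\in\Z\setminus\{0\}.
\end{equation}
The following proposition collects everything that we will use about our groups.

\begin{prop}
\label{prop:groups}
For all integers $e\ge5$ and $q\ge1$ there is a finite $p$-group $G(e,q)$, with elements $g_0,\dots,g_4$, such that the following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $G(e,q)$ has class less than $e$, and $\log_p|G(e,q)|\le2(q+2)^2e^2$.
\item The element $g_0$ has order $p^{e-4}$.
\item Each of $g_0,\dots,g_4$ is a $q$-fold commutator.
\item For every integer $k\ge0$, putting $u=\eta^k$ and $y=(u-1)/p^4$, we have
\[
g_0^k=g_1^{\,y/u}\,g_2^{-1}\,g_1^{-y}\,g_2^{\,1/u}\,g_4^{-1/u}\,g_3^{\,y}\,g_4\,g_3^{-y/u}.
\]
\end{enumerate}
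\end{prop}

It is convenient to write the identity in (d) as
\begin{equation}
\label{eq:word}
g_0^k=g_{i_1}^{\,t_1(\eta^k)}\cdots g_{i_8}^{\,t_8(\eta^k)}.
\end{equation}
Here the indices $i_l$ and the Laurent polynomials $t_l\in\Q[T,T^{-1}]$ do not depend on $e$, $q$ or $k$. Each $t_l(\eta^k)$ lies in $\Z_p$, and each $p^4t_l$ lies in $\Z+\Z T$ or in $\Z+\Z T^{-1}$.

\subsection{The construction}

Let $O=\Z/p^e\Z$, and consider the free $O$-module with basis $f_0,f_1,f_2,\dots$. Define endomorphisms $S$ and $S^*$ by
\[
Sf_l=f_{l+1},\qquad S^*f_{l+1}=f_l,\qquad S^*f_0=0 .
\]
Then $S^*S=1$ and $SS^*=1-\Pi$, where $\Pi$ is the projection onto $Of_0$. Let $\cF$ be the set of endomorphisms whose matrix has finitely many non-zero entries. It contains $\Pi$ and is stable under left and right multiplication by $S$ and $S^*$.

Let $\cA$ be the $O$-algebra, without identity, generated by $p$, $pS$ and $pS^*$. Since $\cA^e=0$, this is a finite nilpotent ring. The set $\cJ=\cA\cap\cF$ is an ideal of $\cA$, and it contains $p^2\Pi=p^2-(pS)(pS^*)$.

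Put $s=q+2$, and denote by $E_{ij}$ the matrix units of size $s$. The set $1+M_s(\cA)$ is a finite $p$-group of class less than $e$, and $1+M_s(\cJ)$ is a normal subgroup.

A matrix $X\in M_s(\cF)$ has finitely many non-zero entries over $O$. So $\det(1+X)$ can be defined as the determinant of any sufficiently large principal submatrix, and we obtain a homomorphism
\[
\det\colon 1+M_s(\cJ)\to O^*.
\]
For $X\in M_s(\cF)$ and $Y\in1+M_s(\cA)$ we have $\det(1+XY)=\det(1+YX)$. Indeed, restricting to a principal submatrix which contains all non-zero entries of $X$, $XY$ and $YX$ reduces this to the same identity for finite matrices. Therefore $\det$ is invariant under conjugation by $1+M_s(\cA)$. Its kernel $U$ is then normal in $1+M_s(\cA)$, and we define
\[
G(e,q)=\big(1+M_s(\cA)\big)/U .
\]
The subgroup $Z=(1+M_s(\cJ))/U$ is central in $G(e,q)$, and $\det$ embeds it in $O^*$.

For $i\ne j$ and $a\in\cA$ put $x_{ij}(a)=1+aE_{ij}$, so that $x_{ij}(a)^t=x_{ij}(ta)$ for $t\in\Z_p$. We let $g_0,\dots,g_4$ be the classes of
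\[
1+p^4\Pi E_{11},\qquad x_{12}(p^2),\qquad x_{21}(p^2),\qquad x_{12}(p^2S^*),\qquad x_{21}(p^2S),
\]
in this order. Thus $g_0$ is the element of $Z$ with determinant $\eta$.

\subsection{Proof of Proposition~\ref{prop:groups}}

(a) The bound on the class has been noted. Modulo $\cJ$, both $(pS)(pS^*)$ and $(pS^*)(pS)$ are equal to $p^2$. So the $O$-module $\cA/\cJ$ is generated by the $2e-1$ elements $p$, $(pS)^j$, $(pS^*)^j$, with $1\le j<e$. As $G(e,q)/Z\cong1+M_s(\cA/\cJ)$, we get
\[
\log_p|G(e,q)|\le s^2(2e-1)e+e\le2s^2e^2 .
\]

(b) By \eqref{eq:lte}, the order of $\eta$ in $O^*$ is $p^{e-4}$.

(c) We index the $q$ pairs by $k=3,\dots,s$. Let $\{i,j\}=\{1,2\}$ and $a,b\in\cA$. Then
\[
x_{ik}(a)\,x_{kj}(b)=x_{ij}(ab)\,x_{kj}(b)\,x_{ik}(a).
\]
The element $x_{ij}(ab)$ commutes with $x_{ik}(a)$ and $x_{kj}(b)$, and the pairs belonging to different values of $k$ commute with each other. Taking $b=p$ and $a\in\{p,pS,pS^*\}$ proves the claim for $g_1,\dots,g_4$.

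For $g_0$, consider the operators $a=1+p^2S$ and $b=1-p^2S^*$. We have $ab=ba+p^4\Pi$, hence
\[
aba^{-1}b^{-1}=1+p^4\,\Pi\,a^{-1}b^{-1}.
\]
The matrix of this operator differs from the identity only in the row of $f_0$. Since $b^{-1}f_0=f_0$ and $a^{-1}f_0=f_0-p^2f_1+\cdots$, its determinant is $1+p^4=\eta$. So the classes $a_k$ and $b_k$ of $1+p^2SE_{kk}$ and $1-p^2S^*E_{kk}$ satisfy $a_kb_k=g_0b_ka_k$. The pairs for different $k$ commute, and $g_0$ is central.

(d) Let $\alpha,\beta\in\cA$ be such that $\alpha\beta$ is the scalar $u-1$. Computing in the upper left $2\times2$ block,
\begin{align*}
&x_{21}(-u^{-1}\beta)\,x_{12}(\alpha)\,x_{21}(\beta)\,x_{12}(-u^{-1}\alpha)\\
&\qquad=\begin{pmatrix}1&0\\-u^{-1}\beta&1\end{pmatrix}
\begin{pmatrix}u&\alpha\\ \beta&1\end{pmatrix}
\begin{pmatrix}1&-u^{-1}\alpha\\0&1\end{pmatrix}
=\begin{pmatrix}u&0\\0&1-u^{-1}\beta\alpha\end{pmatrix}.
\end{align*}
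For $\alpha=yp^2$ and $\beta=p^2$ the result is $W_0=\operatorname{diag}(u,u^{-1})$, and its class is $g_2^{-1/u}g_1^{\,y}g_2g_1^{-y/u}$.

For $\alpha=yp^2S^*$ and $\beta=p^2S$ we again have $\alpha\beta=u-1$, but now $\beta\alpha=(u-1)(1-\Pi)$. The result is
\[
W_1=\operatorname{diag}\big(u,\,u^{-1}(1+(u-1)\Pi)\big),
\]
and its class is $g_4^{-1/u}g_3^{\,y}g_4g_3^{-y/u}$.

Thus $W_0^{-1}W_1=1+(u-1)\Pi E_{22}$ lies in $1+M_s(\cJ)$ and has determinant $u=\eta^k$. Its class is therefore $g_0^k$. \qed

\section{Skew braces with a prescribed multiplicative group}
\label{sec:results}

In this section we state our results and derive some consequences. The first concerns the derived length.

\begin{theo}
\label{teo:derived}
Let $p$ be a prime and let $\delta,k\ge1$ be integers. There is a finite $p$-group $G$, of order $p^n$ say, with the following property. If $N$ is a finite skew brace such that $(N,\circ)$ has a subgroup isomorphic to $G$, and $(N,+)$ is solvable of derived length at most $\delta$, then some factor of the derived series of $(N,+)$ cannot be generated by $n^k$ elements.

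In particular, the additive group of every skew brace with multiplicative group $G$ has derived length greater than $\delta$.
\end{theo}

The last assertion follows from the first, because every section of a group of order $p^n$ is generated by $n$ elements. For the nilpotency class we have an explicit bound.

\begin{theo}
\label{teo:class}
Let $c\ge1$ and let $p>c$ be a prime. There is a finite $p$-group $G$ of class at most $520c+134$ such that the additive group of every skew brace with multiplicative group $G$ has class greater than $c$.
\end{theo}

\begin{remark}
In the trivial skew brace on $G$ the two operations coincide. So a group as in Theorem~\ref{teo:class} must have class greater than $c$, and the bound is optimal up to an absolute constant factor.
\end{remark}

The third result measures how large a brace containing a given $p$-group has to be. No finiteness is assumed, and there is no condition on $D$ other than being a principal ideal domain.

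\begin{theo}
\label{teo:rank}
There is an absolute constant $n_0$ such that, for every prime $p$ and every $n\ge n_0$, some group $G$ of order $p^n$ has the following properties, for every principal ideal domain $D$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item A $D$-module on which $G$ acts faithfully and $D$-linearly needs more than $2^{n^{1/5}}$ generators.
\item If $N$ is a $D$-brace and $(N,\circ)$ has a subgroup isomorphic to $G$, then the $D$-module $N$ needs more than $2^{n^{1/5}}$ generators.
\end{enumerate}
\end{theo}

Theorems~\ref{teo:class} and~\ref{teo:rank} will be proved in Section~\ref{sec:linear}, and Theorem~\ref{teo:derived} in Section~\ref{sec:solvable}.

\begin{corollary}
For every prime $p$ and every $\delta\ge1$ there is a Galois extension of $\Q$ of degree a power of $p$ all of whose Hopf--Galois structures have a type of derived length greater than $\delta$.
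\end{corollary}

\begin{proof}
By Shafarevich's theorem, the group $G$ of Theorem~\ref{teo:derived} is a Galois group over $\Q$. The type of a Hopf--Galois structure on a Galois extension with group $G$ is the additive group of a skew brace with multiplicative group $G$ \cite{SV18}.
\end{proof}

\begin{corollary}
Let $G$ be as in Theorem~\ref{teo:rank}, and let $r\le2^{n^{1/5}}$ be a positive integer. Then no group of order $p^r$ containing $G$ is an IYB group. Moreover, $G$ does not embed in $\GL_r(\Z/m\Z)$ for any $m$.
\end{corollary}

\begin{proof}
The additive group of a brace of order $p^r$ is generated by $r$ elements, and so is $(\Z/m\Z)^r$. Apply Theorem~\ref{teo:rank} with $D=\Z$.
\end{proof}

\begin{remark}
The groups of the three theorems are the groups $G(e,q)$, up to a cyclic direct factor. The quotient $G(e,q)/Z$ is the adjoint group of the nilpotent ring $M_s(\cA/\cJ)$, so it is the multiplicative group of a two-sided brace. Hence all the obstructions come from a single central extension.
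\end{remark}

\begin{remark}
A group $G$ of order $p^n$ embeds in the adjoint group of the augmentation ideal of $\F_p[G]$, a brace of additive rank $p^n-1$. So, for fixed $p$, the function $n^{1/5}$ in Theorem~\ref{teo:rank} cannot be replaced by one growing faster than linearly. We do not determine the optimal growth.

The proof of Theorem~\ref{teo:derived} uses compactness, and gives no explicit value of $e$ in terms of $\delta$. In particular, we do not prove a linear bound for the derived length analogous to Theorem~\ref{teo:class}.
\end{remark}

\section{Proof of Theorems~\ref{teo:class} and~\ref{teo:rank}}
\label{sec:linear}

For $d\ge1$ put
\[
\lambda=\lfloor\log_p(8d)\rfloor,\qquad M(d)=d\,(125+\lambda).
\]
The main step is to bound the order of the image of $g_0$ independently of $e$.

\begin{prop}
\label{prop:linear}
Let $\rho$ be a homomorphism from $G(e,q)$ to the group of units of a ring $R$. If $(\rho(g_i)-1)^d=0$ for $i=0,\dots,4$, then $\rho(g_0)^{p^{M(d)}}=1$.
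\end{prop}

\begin{proof}
Write $M=M(d)$, $z=\rho(g_0)$ and $w=z-1$. We may assume that $R$ is additively generated by the image of $\rho$, so that it is a finitely generated abelian group. From $z^{p^e}=1$ we get $p^ew\in w^2\Z[w]$. Iterating, and using $w^d=0$, we see that $w$ is annihilated by a power of $p$. The same is then true for $z^{p^M}-1$, so it suffices to prove that this element vanishes in $R_p=R\otimes\Z_p$. From now on we work in $R_p$.

For all $t\in\Z_p$ we have
\begin{equation}
\label{eq:binomial}
\rho(g_i)^t=\sum_{j=0}^{d-1}\binom tj(\rho(g_i)-1)^j,
\end{equation}
because this holds for natural $t$ and both sides are continuous in $t$.

Let $t_l$ be one of the Laurent polynomials in \eqref{eq:word}, and let $j<d$. Since $v_p(p^{4j}j!)\le5d$, the Laurent polynomial $p^{5d}\binom{t_l(T)}{j}$ has coefficients in $\Z_p$. It involves only powers $T^a$ with $|a|\le d$. Substituting \eqref{eq:binomial} in the eight factors of \eqref{eq:word}, we find elements $\Phi_j\in R_p$, independent of $k$, such that
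\[
p^{40d}z^k=\sum_{|j|\le8d}\eta^{jk}\,\Phi_j\qquad\text{for all }k\ge0 .
\]
By linearity, $p^{40d}Q(z)=\sum_jQ(\eta^j)\Phi_j$ for every $Q\in\Z_p[T]$. We choose $Q=\prod_{|j|\le8d}(T-\eta^j)$, and put $c_j=\eta^j-1$. This gives
\begin{equation}
\label{eq:annihilate}
p^{40d}\,w\,Q_1(w)=0,\qquad\text{where}\quad Q_1(X)=\prod_{0<|j|\le8d}(X-c_j).
\end{equation}

By \eqref{eq:lte}, for $0<|j|\le8d$ we have $v_p(c_j)\le4+\lambda$, and
\[
\sum_{0<|j|\le8d}v_p(c_j)=64d+2v_p\big((8d)!\big)\le80d .
\]
Now $1/Q_1(X)=\prod_j(-c_j)^{-1}(1-X/c_j)^{-1}$ in $\Q_p[[X]]$. For $i<d$, the coefficient of $X^i$ in this series therefore has valuation at least $-80d-d(4+\lambda)$. Truncating, we obtain $h\in\Z_p[X]$ with
\[
h(X)Q_1(X)\equiv p^{84d+d\lambda}\pmod{X^d\,\Z_p[X]} .
\]
Multiplying \eqref{eq:annihilate} by $h(w)$ yields $p^{124d+d\lambda}w=0$, that is, $p^{M-d}w=0$.

Finally, $z^{p^M}-1=\sum_{0<i<d}\binom{p^M}{i}w^i$. Each coefficient has valuation at least $M-v_p(i)\ge M-d$, so the sum vanishes.
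\end{proof}

\begin{corollary}
\label{cor:invisible}
Let $d,q\ge1$ and $e=M(d)+5$. The element $g_0^{p^{M(d)}}$ of $G(e,q)$ is non-trivial. If $\binom qd>r^2$, it acts trivially in every linear action of $G(e,q)$ on a module generated by $r$ elements over a principal ideal domain.
\end{corollary}

\begin{proof}
The order of $g_0$ is $p^{M(d)+1}$ by Proposition~\ref{prop:groups}(b). By Proposition~\ref{prop:groups}(c) and Lemma~\ref{lemma:unipotent}, the hypothesis of Proposition~\ref{prop:linear} holds in the endomorphism ring of the module.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:rank}]
Put $d=\lceil4n^{1/5}\rceil$, $q=2d$ and $e=M(d)+5$. Since $\lambda\le3+\log_2d$, Proposition~\ref{prop:groups}(a) gives
\[
\log_p|G(e,q)|\le2(2d+2)^2\big(d(128+\log_2d)+5\big)^2 .
\]
The right-hand side is $O(n^{4/5}\log^2n)$ and does not depend on $p$. So it is at most $n$ for $n\ge n_0$, with $n_0$ absolute. Let $G$ be the direct product of $G(e,q)$ and a cyclic group, of total order $p^n$.

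If $G$ acts faithfully on a $D$-module with $r$ generators, Corollary~\ref{cor:invisible} shows that
\[
r^2\ge\binom{2d}{d}\ge2^d,\qquad\text{hence}\qquad r\ge2^{2n^{1/5}}>2^{n^{1/5}}+1 .
\]
This proves (i). It also proves (ii), because the faithful module $N\oplus D$ of Lemma~\ref{lemma:actions}(ii) needs at most one generator more than $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:class}]
Put $d=4c+1$ and $e=M(d)+5$. Since $8d<32p\le p^6$, we have $\lambda\le5$. Thus, for any $q$, the group $G(e,q)$ has class at most $130d+4=520c+134$. Choose $q$ so large that
\[
\binom qd>\big(2(q+2)^2e^2+1\big)^{2c}.
\]
This is possible because the two sides are polynomials in $q$ of degrees $4c+1$ and $4c$. Let $G=G(e,q)$ and $|G|=p^n$, so that $\binom qd>(n+1)^{2c}$.

Suppose that $N$ is a skew brace with $(N,\circ)=G$, and that $(N,+)$ has class at most $c$. The group $(N,+)$ has order $p^n$, so it is generated by $n$ elements. By Lemma~\ref{lemma:actions}(iii) and Corollary~\ref{cor:invisible}, the non-trivial element $g_0^{p^{M(d)}}$ belongs to the $(c+1)$-th dimension subgroup of $(N,+)$.

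By a theorem of Moran \cite{Mor70} (see also \cite{Sjo79}), for $k\le p$ the $k$-th dimension subgroup of a finite $p$-group is the $k$-th term of its lower central series. As $c+1\le p$, our dimension subgroup is trivial, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{teo:derived}}
\label{sec:solvable}

A solvable additive group can have arbitrarily large class, so the module of Lemma~\ref{lemma:actions}(iii) is now too big. Instead we will show that the part of the additive group seen by the identity \eqref{eq:word} is nilpotent. We need two classical facts.

\medskip
\noindent\textbf{Engel elements.} Put $[a,x]=a^{-1}x^{-1}ax$, and let $[a,{}_mx]=[[a,{}_{m-1}x],x]$, with $[a,{}_0x]=a$. An element $x$ of a group is \emph{left Engel} if for every $a$ in the group there is $m$ with $[a,{}_mx]=1$. Every group $H$ has a largest locally nilpotent normal subgroup, its Hirsch--Plotkin radical $\HP(H)$. Gruenberg's theorem states that, if $H$ is solvable, $\HP(H)$ is the set of left Engel elements of $H$ (\cite{Gru59}, \cite[12.3.3]{Rob96}).

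\medskip
\noindent\textbf{The $p$-adic Mal'cev correspondence.} Let $K$ be a topologically finitely generated nilpotent pro-$p$ group. Its elements of finite order form a finite subgroup. There are a finite-dimensional nilpotent Lie algebra $L(K)$ over $\Q_p$ and a map $\log\colon K\to L(K)$ with the following properties (see \cite[Ch.~III, \S7.6]{Bou89} and \cite[Ch.~10--12]{War76}).
\begin{itemize}
\item $\log(ab)=\log a*\log b$, where $*$ is the Baker--Campbell--Hausdorff product, a polynomial map on $L(K)\times L(K)$.
\item $\log(a^t)=t\log a$ for $t\in\Z_p$, and $\log a=0$ if and only if $a$ has finite order.
\item If $K'$ is a closed subgroup of $K$, then $L(K')$ is a subalgebra of $L(K)$, and the two logarithms agree on $K'$.
\end{itemize}

\medskip
The key point is the following non-abelian version of Proposition~\ref{prop:linear}.

\begin{prop}
\label{prop:solvable}
Given $p$, $\delta$ and $d$, there is an integer $M\ge0$ with the following property. Let $\Gamma$ be a finite group, and let $N$ be a solvable normal subgroup of derived length at most $\delta$. Let $e\ge5$ and $q\ge1$, and let $\sigma,\tau\colon G(e,q)\to\Gamma$ be homomorphisms which coincide modulo $N$. Suppose that each of $\sigma(g_i)$ and $\tau(g_i)$, for $i=0,\dots,4$, acts by conjugation on each factor of the derived series of $N$ as an automorphism $\varphi$ with $(\varphi-1)^d=0$. Then
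\[
\sigma(g_0)^{p^M}=\tau(g_0)^{p^M}.
\]
\end{prop}

\begin{proof}
Suppose not. For each $M$ choose a counterexample $(\Gamma_M,N_M,\sigma_M,\tau_M)$, where $e$ and $q$ may depend on $M$. Consider the profinite group $\Gamma=\prod_M\Gamma_M$ and its closed normal subgroup $N=\prod_MN_M$, which is solvable of derived length at most $\delta$. Put
\[
x_i=(\sigma_M(g_i))_M,\qquad \tilde x_i=(\tau_M(g_i))_M\qquad(i=0,\dots,4).
\]
Then $\tilde x_i\in Nx_i$. Each of these ten elements topologically generates a pro-$p$ group, so its powers with exponent in $\Z_p$ are defined and depend continuously on the exponent. The identity \eqref{eq:word} holds for the $x_i$ and for the $\tilde x_i$, since it holds in every coordinate.

\smallskip
\emph{Step 1: Engel elements.} In each coordinate, $d$ successive commutations with $x_i$ or with $\tilde x_i$ send a term of the derived series of $N_M$ into the next one. Therefore
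\[
[a,{}_{d\delta}\,x_i]=[a,{}_{d\delta}\,\tilde x_i]=1\qquad\text{for all }a\in N .
\]
The abstract group $\Gamma^{(i)}=N\langle x_i\rangle$ contains $\tilde x_i$. It is solvable, and $\Gamma^{(i)}/N$ is cyclic. So $x_i$ and $\tilde x_i$ are left Engel in $\Gamma^{(i)}$, and by Gruenberg's theorem they belong to $\HP(\Gamma^{(i)})$.

Let $E=\HP(N)$. It is characteristic in $N$, so $E\subseteq\HP(\Gamma^{(i)})$. Conversely, $\HP(\Gamma^{(i)})\cap N$ is a locally nilpotent normal subgroup of $N$. Hence
\begin{equation}
\label{eq:HP}
x_i,\tilde x_i\in\HP(\Gamma^{(i)}),\qquad \HP(\Gamma^{(i)})\cap N=E .
\end{equation}

\smallskip
\emph{Step 2: polynomial maps.} Call a subgroup $H$ of $E$ \emph{admissible} if it is finitely generated and its closure $\overline H$ is a pro-$p$ group. Such an $H$ is nilpotent, and so is $\overline H$. A finite nilpotent group generated by $p$-elements is a $p$-group. It follows that two admissible subgroups generate an admissible subgroup.

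Call a map $f\colon\Z_p^m\to N$ \emph{polynomial} if, for some admissible $H$, its values lie in $\overline H$ and $\log\circ f\colon\Z_p^m\to L(\overline H)$ is given by polynomials. This remains true when $H$ is enlarged. We claim that, if $f$ is polynomial and $0\le i\le4$, then
\[
f'(t,\mathbf y)=\tilde x_i^{\,t}\,f(\mathbf y)\,x_i^{-t}
\]
is a polynomial map on $\Z_p\times\Z_p^m$.

Let $H$ be as above, and put $K=\langle H,x_i,\tilde x_i\rangle$. By \eqref{eq:HP}, $K$ is a finitely generated subgroup of $\HP(\Gamma^{(i)})$, so it is nilpotent. Its closure is pro-$p$, for the same reason as before. The subgroup $H'=K\cap N$ is finitely generated, being a subgroup of a finitely generated nilpotent group. It lies in $E$ by \eqref{eq:HP}, so it is admissible.

For $t\in\Z$ and $h\in H$, the element $\tilde x_i^{\,t}hx_i^{-t}$ belongs to $K$, and also to $N$ because $\tilde x_i\in Nx_i$. By continuity, all the values of $f'$ lie in $\overline{H'}$. In $L(\overline K)$ we have
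\[
\log f'(t,\mathbf y)=(t\log\tilde x_i)*\log f(\mathbf y)*(-t\log x_i).
\]
This is a polynomial map with values in the subspace $L(\overline{H'})$, which proves the claim.

\smallskip
\emph{Step 3: conclusion.} Starting from the constant map $1$ and applying the claim repeatedly, we find that the two maps
\begin{align*}
P(t)&=\tilde x_0^{\,t}\,x_0^{-t},\\
F(y_1,\dots,y_8)&=\tilde x_{i_1}^{\,y_1}\cdots\tilde x_{i_8}^{\,y_8}\;x_{i_8}^{-y_8}\cdots x_{i_1}^{-y_1}
\end{align*}
are polynomial. Fix an admissible subgroup $H$ which serves for both. By \eqref{eq:word},
\[
P(k)=F\big(t_1(\eta^k),\dots,t_8(\eta^k)\big)\qquad\text{for all integers }k\ge0 .
\]
So the sequence $\log P(k)\in L(\overline H)$ is both a polynomial in $k$ and a Laurent polynomial in $\eta^k$.

The numbers $\eta^j$, for $j\in\Z$, are pairwise distinct. Hence the sequences $(k^a)_k$ with $a\ge0$, together with the sequences $(\eta^{jk})_k$ with $j\ne0$, are linearly independent over $\Q_p$. It follows that $\log P(k)$ is constant, equal to $\log P(0)=0$. Thus all the elements $P(k)$ lie in the torsion subgroup of $\overline H$, which is finite.

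On the other hand, $P(p^M)$ tends to $P(0)=1$ as $M$ tends to infinity. Therefore $P(p^M)=1$ for all large $M$. Looking at the $M$-th coordinate we get $\tau_M(g_0)^{p^M}=\sigma_M(g_0)^{p^M}$, against the choice of the counterexample.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:derived}]
Put $d=4k+1$. Let $M$ be given by Proposition~\ref{prop:solvable}, and put $e=M+5$. Since $M$ does not depend on $q$, we can choose $q$ so large that
\[
\binom qd>\big(2(q+2)^2e^2\big)^{2k}.
\]
Let $G=G(e,q)$ and $|G|=p^n$. By Proposition~\ref{prop:groups}(a), $\binom qd>n^{2k}$.

Suppose that $N$ is a finite skew brace with $G\le(N,\circ)$, that $(N,+)$ has derived length at most $\delta$, and that every factor of its derived series is generated by $n^k$ elements. Let $\Gamma$, $\sigma$ and $\tau$ be as in Lemma~\ref{lemma:actions}(i). The group $\Gamma$ acts by conjugation on each of these factors, which thus becomes a $G$-module in two ways, through $\sigma$ and through $\tau$.

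By Proposition~\ref{prop:groups}(c) and Lemma~\ref{lemma:unipotent}, with $D=\Z$, each $g_i$ satisfies $(g_i-1)^d=0$ on all these modules. Proposition~\ref{prop:solvable} now gives $\sigma(g_0^{p^M})=\tau(g_0^{p^M})$. By Lemma~\ref{lemma:actions}(i), this means that $g_0^{p^M}$ is trivial. But $g_0$ has order $p^{M+1}$, a contradiction.
\end{proof}

\end{document}
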